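\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ri}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eb}{\bar e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\JJ}{\mathcal{J}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}

\title{On Einstein Lorentzian Lie groups with degenerate or nondegenerate center}
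\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Einstein Lorentzian Lie algebras whose center contains a nonzero isotropic vector, without assuming that they are nilpotent, solvable or unimodular. They are solvable and form two families. The first consists of Ricci-flat double extensions of flat Euclidean Lie algebras. The second has negative scalar curvature and is obtained from Euclidean Einstein solvable Lie algebras by solving linear equations. We also describe all Ricci-flat Lorentzian Lie algebras with an isotropic ideal. We then show that the hypothesis on the center cannot be removed, even for nilpotent Lie algebras: for every $\lambda\in\R$, every nilpotent Lie algebra embeds in a Lorentzian nilpotent Lie algebra with $\Ri=\lambda\Id$ and Euclidean center.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A left invariant Lorentzian metric on a Lie group is determined by a Lorentzian product on its Lie algebra $\G$, and it is Einstein when the Ricci operator of $\G$ is $\lambda\Id$ for some $\lambda\in\R$. Riemannian left invariant Einstein metrics with $\lambda\le0$ have a well developed structure theory \cite{AK,milnor,heber,lauret1,BL2}. Much less is known in Lorentzian signature.

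Boucetta and Tibssirte \cite[Theorem 4.1]{BT} proved that a nilpotent Einstein Lorentzian Lie algebra with a central isotropic vector is Ricci-flat and is a double extension, in a sense adapted from \cite{medina}, of an abelian Euclidean Lie algebra. Tibssirte \cite[Theorem 4.2]{T} obtained the same conclusion for completely solvable unimodular Lie algebras. Boucetta \cite{B} recently described all flat Lorentzian Lie algebras by means of double extensions.

For nilpotent Lie algebras with nondegenerate center there are Ricci-flat examples \cite{BT}, and examples with $\lambda\ne0$ due to Conti and Rossi \cite{CR1,CR2}. In the 3-step case, it is shown in \cite{BT2} that $\lambda\ge0$, and the algebras with one-dimensional nondegenerate center are classified there.

The theorem of \cite{BT} has two hypotheses, one on the Lie algebra and one on its center. We remove the first entirely, and we show that without the second the Lie algebra can contain any nilpotent Lie algebra. Our results are the following.
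\begin{enumerate}
\item Let $\G$ be \emph{any} Lorentzian Lie algebra with a nonzero central isotropic vector. We give a normal form which is necessary and sufficient for $\G$ to be Einstein (Theorem \ref{main}). In particular, an Einstein $\G$ is solvable and has $\lambda\le0$. If $\lambda=0$, it is a double extension of a flat Euclidean Lie algebra. If $\lambda<0$, it is given by a Euclidean Einstein solvable Lie algebra and two endomorphisms subject to linear conditions.
\item Suppose only that $\G$ has a one-dimensional isotropic ideal. If $\G$ is Einstein then again $\lambda\le0$, and the Einstein equation reduces to a Euclidean one together with two explicit equations (Theorem \ref{ideal}). We solve these completely when $\lambda=0$ (Theorem \ref{flatcase}). For $\lambda<0$ and a non-central ideal we do not give a normal form; in that case $\G$ need not be solvable.
\item For every nilpotent Lie algebra $\kk$ and every $\lambda\in\R$, there is a Lorentzian nilpotent Lie algebra with $\Ri=\lambda\Id$ and two-dimensional Euclidean center which contains $\kk$ (Theorem \ref{universal}). By contrast, the nilpotent algebras with degenerate center have $\lambda=0$ and derived length at most $3$.
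\item The inequality $\lambda\ge0$ of \cite{BT2} fails for 4-step nilpotent Lie algebras (Example \ref{ex}).
\end{enumerate}
The case $\lambda<0$ of the first result uses the proof of the Alekseevskii conjecture by B\"ohm and Lafuente \cite{BL2}. Lorentzian Einstein metrics built on Einstein solvmanifolds appear in Hervik's work on gravitational waves \cite{hervik}.

Section \ref{s2} collects the curvature formulas and the Riemannian theorems that we use. Section \ref{s3} treats isotropic ideals and Section \ref{s4} treats central isotropic vectors. Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}, deals with nondegenerate center.

\section{Ricci curvature and Euclidean Einstein Lie algebras}\label{s2}

All Lie algebras are real and finite-dimensional. Let $\G$ be a Lie algebra with a nondegenerate symmetric product, and let $(f_k)$ be an orthonormal basis, with $\epsilon_k=\ip{f_k}{f_k}$. Define $H\in\G$ and the skew-symmetric endomorphisms $J_u$ by $\ip Hu=\tr\ad_u$ and $\ip{J_uv}{w}=\ip u{[v,w]}$. The Ricci curvature is (see \cite[Section 2]{BT})
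\begin{equation}\label{ric}
\ric=-\tfrac12B-\tfrac12\JJ_1+\tfrac14\JJ_2-\tfrac12S,
\end{equation}
where $B$ is the Killing form and
\begin{align*}
\JJ_1(u,v)&=\tr(\ad_u\ad_v^*)=\sum_k\epsilon_k\ip{[u,f_k]}{[v,f_k]},\\
\JJ_2(u,v)&=-\tr(J_uJ_v)=\sum_{k,l}\epsilon_k\epsilon_l\ip u{[f_k,f_l]}\ip v{[f_k,f_l]},\\
S(u,v)&=\ip{[H,u]}v+\ip{[H,v]}u .
\end{align*}
If $\G$ is nilpotent, then $B=S=0$. If it is also Euclidean, then for every endomorphism $E$ (see \cite{lauret} and \cite[Section 3]{BT})
\begin{equation}\label{moment}
\tr(\Ri\,E)=\tfrac14\sum_{k,l}\ip{E[f_k,f_l]-[Ef_k,f_l]-[f_k,Ef_l]}{[f_k,f_l]}.
\end{equation}

We need two known theorems on Euclidean Lie algebras.

\begin{theo}[{\cite{AK}, \cite[Theorem 1.5]{milnor}}]\label{flat}
A Ricci-flat Euclidean Lie algebra is flat. A Euclidean Lie algebra $\q$ is flat if and only if $\n=[\q,\q]$ and $\A=\n^\perp$ are abelian subalgebras and $\rho(A)=\ad_A$ is skew-symmetric for all $A\in\A$.
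\end{theo}

For flat $\q$, the $\rho(A)$ commute, their images span $\n$, and their common kernel is $\A$. Hence some $\rho(A_0)$ is invertible on $\n$. If $(A_i)$ is an orthonormal basis of $\A$, the operator
\[C=\sum_i\rho(A_i)^2\]
is negative definite on $\n$. All eigenvalues of all $\ad_u$ are imaginary.

\begin{theo}[\cite{BL2,BL1,jab,lauret1,heber}]\label{neg}
Let $\s$ be a Euclidean Lie algebra with $\Ri=\lambda\Id$ and $\lambda<0$, and define $h\in\s$ by $\ip hu=\tr\ad_u$. Then $\s$ is solvable, $[\s,\s]^\perp$ is an abelian subalgebra containing $h$, and $\ad_h$ is a normal operator whose symmetric part is positive definite on $[\s,\s]$.
\end{theo}

Indeed, by \cite[Theorem A]{BL2} and \cite{BL1}, the simply connected group of $\s$ is isometric to an Einstein solvmanifold. By \cite[Theorem 1.3]{jab}, every transitive group of isometries of such a space has a transitive solvable subgroup, so $\s$ is solvable. The other assertions are in \cite{lauret1} and \cite[Section 4]{heber}.

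\section{Einstein Lorentzian Lie algebras with an isotropic ideal}\label{s3}

We first enlarge the double extension process of \cite{BT,T} by two parameters $\beta$ and $\gamma$. Let $(\q,[\;,\;]_0)$ be a Euclidean Lie algebra. A subscript or superscript $0$ refers to $\q$, and we write $\beta(u)=\ip\beta u$ for $\beta,u\in\q$. Let $K,D$ be endomorphisms of $\q$ with $K$ skew-symmetric, and let $\beta,\gamma,b\in\q$ and $\mu\in\R$. Consider the Lorentzian space $\G=\R e\oplus\q\oplus\R\eb$, where $e,\eb$ are isotropic and orthogonal to $\q$, and $\ip e\eb=1$. For $u,v\in\q$ put
\begin{equation}\label{dext}
\begin{aligned}
[u,v]&=[u,v]_0+\ip{Ku}ve,&\qquad [u,e]&=\gamma(u)e,\\
[\eb,u]&=-\beta(u)\eb+Du+b(u)e,& [\eb,e]&=\mu e.
\end{aligned}
\end{equation}
Expanding the Jacobi identity on the triples $(u,v,e)$, $(\eb,u,e)$, $(u,v,w)$ and $(\eb,u,v)$, we find that \eqref{dext} is a Lie bracket if and only if
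\begin{gather}
\beta,\gamma\perp[\q,\q]_0,\qquad D^*\gamma=\mu\beta,\tag{J1}\\
\textstyle\sum_{\rm cyclic}\big(\ip{K[u,v]_0}w-\gamma(w)\ip{Ku}v\big)=0,\tag{J2}\\
D[u,v]_0=[Du,v]_0+[u,Dv]_0+\beta(v)Du-\beta(u)Dv,\tag{J3}\\
b([u,v]_0)=\ip{(KD+D^*K-\mu K)u}v+(\gamma-\beta)(u)b(v)-(\gamma-\beta)(v)b(u).\tag{J4}
\end{gather}
We then call $\G$ a \emph{generalized double extension} of $\q$. The process of \cite{T} is the case $\beta=\gamma=0$, and in that of \cite{BT} the algebra $\q$ is moreover abelian. Choosing $\eb$ amounts to choosing a complement $\q$ of $\R e$ in $e^\perp$. The Euclidean Lie algebra $\q\cong e^\perp/\R e$ and the forms $\beta,\gamma$ do not depend on this choice.

Put $\sigma=\frac12(\beta+\gamma)$. Let
\[\s=\q\ltimes_\sigma\R^2\]
be the orthogonal semidirect product in which $u\in\q$ acts on the Euclidean plane $\R^2$ as $\sigma(u)\Id$. Define $h\in\q$ by $\ip hu=\tr\ad^0_u+2\sigma(u)$. This is the vector $H$ of $\s$.

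\begin{pr}\label{ricci}
In a generalized double extension, for $u,v\in\q$,
\[\ric(e,e)=\ric(e,u)=0,\qquad \ric(e,\eb)=-\sigma(h),\qquad \ric(u,v)=\ric_\s(u,v),\]
and
\begin{align}
2\,\ric(\eb,u)&=-\tr\big((D+D^*)\ad^0_u\big)-\tfrac12\tr(J^0_uK)+\ip{Ku}{h+\beta}\notag\\
&\qquad+\ip{D(h-\gamma)-D^*\beta+(\tr D)\gamma-\mu\beta}{u},\label{E1}\\
\ric(\eb,\eb)&=-\tfrac12\tr(D^2)-\tfrac12\tr(D^*D)-\tfrac14\tr(K^2)+\mu\tr D+\ip b{h+\beta-\gamma}.\label{E2}
\end{align}
Moreover, $\Ri_\s$ preserves $\q$ and equals $-\sigma(h)\Id$ on $\R^2$.
\end{pr}

\begin{proof}
We have $H=h+(\mu+\tr D)e$. In the basis formed by $e,\eb$ and an orthonormal basis $(f_k)$ of $\q$, the trace of a bilinear form $T$ is $T(e,\eb)+T(\eb,e)+\sum_kT(f_k,f_k)$. The four forms in \eqref{ric} vanish on $(e,e)$ and on $(e,u)$. Their other values are:
\begin{align*}
(e,\eb):\quad&B=0,\quad\JJ_1=\ip\beta\gamma,\quad\JJ_2=2\ip\beta\gamma,\quad S=2\sigma(h);\\
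(u,v):\quad&B=B_0+\beta(u)\beta(v)+\gamma(u)\gamma(v),\quad\JJ_1=\JJ_1^0+\beta(u)\gamma(v)+\gamma(u)\beta(v),\\
&\JJ_2=\JJ_2^0,\quad S=\ip{[h,u]_0}v+\ip{[h,v]_0}u;\\
(\eb,u):\quad&B=\tr(D\,\ad^0_u)+\beta(Du)+\mu\gamma(u),\quad\JJ_1=\tr(D^*\ad^0_u)-\ip{Ku}\beta+\mu\beta(u),\\
&\JJ_2=-\tr(J_u^0K)-2\ip{D\gamma}u,\quad S=-\ip{Dh}u-\ip{Ku}h-(\mu+\tr D)\gamma(u);\\
(\eb,\eb):\quad&B=\mu^2+\tr(D^2),\quad\JJ_1=\tr(D^*D)-2\ip\beta b,\\
&\JJ_2=-\tr(K^2)-4\ip\gamma b-2\mu^2,\quad S=-2\ip bh-2\mu(\mu+\tr D).
\end{align*}
In $\s$, the values of $B+\JJ_1$, $\JJ_2$ and $S$ on $(u,v)$ are the same as above, with $B+\JJ_1=B_0+\JJ_1^0+4\sigma(u)\sigma(v)$. For a unit vector $\xi\in\R^2$, the values on $(\xi,\xi)$ are $B=0$, $\JJ_1=|\sigma|^2$, $\JJ_2=2|\sigma|^2$ and $S=2\sigma(h)$. Finally $\ric_\s(\q,\R^2)=0$, because $\Id_\q\oplus(-\Id)$ is an isometric automorphism. The proposition now follows from \eqref{ric}.
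\end{proof}

\begin{theo}\label{ideal}
Let $\G$ be a Lorentzian Lie algebra with a one-dimensional isotropic ideal $\R e$. Then $\Ri=\lambda\Id$ if and only if $\G$ is a generalized double extension such that $\Ri_\s=\lambda\Id$ and the expressions \eqref{E1} and \eqref{E2} vanish. In that case, either $\beta+\gamma=0$, $\lambda=0$ and $\q$ is flat, or $\beta+\gamma\ne0$ and $\lambda<0$.
\end{theo}

\begin{proof}
Choose an isotropic $\eb$ with $\ip e\eb=1$, and an orthonormal basis $(f_k)$ of $\{e,\eb\}^\perp$. Since $[\G,e]\subset\R e$, the forms $B$, $\JJ_1$ and $S$ vanish on $(e,e)$, and $J_ee=0$. Therefore
\[\ric(e,e)=\tfrac14\sum_{k,l}\ip e{[f_k,f_l]}^2.\]
If $\G$ is Einstein, this is zero. Then $e^\perp$ is a subalgebra, so the bracket has the form \eqref{dext}. The equivalence follows from Proposition \ref{ricci}.

If $\sigma=0$, then $\s=\q\times\R^2$, so $\lambda=0$ and $\q$ is flat by Theorem \ref{flat}. If $\sigma\ne0$, some $\ad_u$ has a nonzero real eigenvalue on $\s$. Thus $\s$ is not flat, and $\lambda\neq0$. Nor is $\s$ the Lie algebra of a compact group, so $\lambda>0$ is excluded by Myers' theorem.
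\end{proof}

We now solve the equations when $\lambda=0$.

\begin{theo}\label{flatcase}
A Lorentzian Lie algebra $\G$ with a one-dimensional isotropic ideal $\R e$ is Ricci-flat if and only if, for a suitable $\eb$, its bracket is \eqref{dext}, where $\q=\A\oplus\n$ is flat and one of the following holds.
\begin{enumerate}
\item[(I)] $\beta=\gamma=0$ and $b\in\A$. For all $A\in\A$, the endomorphisms $K$ and $D$ commute with $\rho(A)$, and $\rho(DA)=0$. Moreover
\[KD+D^*K=\mu K,\qquad 4\mu\tr D=\tr(K^2)+2\tr(D^2)+2\tr(D^*D).\]
\item[(II)] $\gamma=-\beta$ is a nonzero element of $\A$, $K=0$ and $\mu=0$. Moreover
\[Du=[\eta,u]_0+\beta(u)\eta,\qquad b=\tfrac12|\eta|^2\beta,\]
where $\eta\in\n$ satisfies $\rho(\beta)\eta=0$ and $C\eta=-|\beta|^2\eta$.
\end{enumerate}
All such data define solvable Lie algebras.
\end{theo}

\begin{proof}
By Theorem \ref{ideal} we may assume that $\q$ is flat and $\gamma=-\beta\in\A$. Then $h=0$.

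\emph{Case $\beta=0$.} Consider the Fitting decomposition of $e^\perp$ under $\ad_{A_0}$. Its null component is $\A\oplus\R e$. The other component projects isomorphically onto $\n$, and it is normalized by the null component. We choose $\eb$ orthogonal to it. Then $\ip{K\A}\n=0$, and consequently $\tr(J^0_uK)=0$ for all $u$.

By (J3), $D$ is a derivation, so $D\n\subset\n$. Let $D_1:\A\to\n$ be the $\n$-component of $D|_\A$. On $\A\times\A$, (J3) reads $\rho(A)D_1A'=\rho(A')D_1A$. For $x\in\n$, the map $\ad^0_x$ sends $\A$ to $\n$ and kills $\n$. Hence \eqref{E1} gives
\begin{equation}\label{D1}
2\,\ric(\eb,x)=\sum_i\ip{D_1A_i}{\rho(A_i)x}.
\end{equation}
If $\G$ is Ricci-flat, then $\sum_i\rho(A_i)D_1A_i=0$. It follows that $CD_1A=\rho(A)\sum_i\rho(A_i)D_1A_i=0$, so $D_1=0$.

On $\A\times\n$, (J3) now gives $[D,\rho(A)]=\rho(DA)$. Since $\rho(A)$ and $\rho(DA)$ commute,
\[\tr\big(\rho(DA)^2\big)=\tr\big([D,\rho(A)]\rho(DA)\big)=0.\]
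So $\rho(DA)=0$ and $D$ commutes with $\rho(A)$. On $\A\times\n\times\n$, (J2) says that $K$ commutes with $\rho(A)$. On $\A\times\n$, (J4) says that $b\in\A$, after which (J4) becomes $KD+D^*K=\mu K$. The trace condition in (I) is the vanishing of \eqref{E2}.

Conversely, given data of type (I), the maps $K$ and $D$ preserve $\A$ and $\n$, and (J1)--(J4) hold. The expression \eqref{E1} vanishes on $\n$ by \eqref{D1}, and on $\A$ because $\rho(A)$ is skew-symmetric. The expression \eqref{E2} vanishes by the trace condition.

\emph{Case $\beta\ne0$.} The operator $\ad_\beta$ has the eigenvalue $-|\beta|^2$ on $\R e$, imaginary eigenvalues on $e^\perp/\R e$, and the eigenvalue $|\beta|^2$ on $\G/e^\perp$. Splitting $\G$ according to the real parts of these eigenvalues gives $\G=\R e\oplus\G_0\oplus\R w$, with $\ip we=1$. Here $\G_0\subset e^\perp$ is a subalgebra normalizing $\R w$, and $[w,e]\in\G_0\cap\R e=0$. We take $\q=\G_0$ and write $\eb=w+\eta+ce$ with $\eta\in\q$.

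For $t\in\R$, the space $\{u+t\beta(u)e:u\in\q\}$ is also a subalgebra normalizing $\R w$. Using it in place of $\q$ changes $\eta$ to $\eta-t\beta$. So we may assume that $\beta(\eta)=0$. Then
\[K=0,\qquad\mu=0,\qquad Du=[\eta,u]_0+\beta(u)\eta,\qquad b=2c\beta .\]
Conversely, any $\eta\perp\beta$ and any $c$ define in this way a Lorentzian product on the Lie algebra $\q\ltimes(\R e\oplus\R w)$. We have $\tr D=0$ and $D^*\beta=0$, as well as
\[\tr\big((D+D^*)\ad_u^0\big)=\ip{\rho(\beta)\eta-C\eta}u,\qquad D\beta=|\beta|^2\eta-\rho(\beta)\eta.\]
So \eqref{E1} vanishes if and only if $(C+|\beta|^2)\eta=2\rho(\beta)\eta$. This equation forces $\eta\in\n$. Its two sides are orthogonal, because $C$ is symmetric and commutes with the skew-symmetric operator $\rho(\beta)$. So it holds exactly when both sides vanish. In that case $D^2=0$ and $\tr(D^*D)=2|\beta|^2|\eta|^2$, and \eqref{E2} vanishes if and only if $4c=|\eta|^2$. This is (II).

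In case (I), $e^\perp$ is a solvable ideal of codimension one. In case (II), $\G\cong\q\ltimes\R^2$. So $\G$ is solvable in both cases.
\end{proof}

\section{Einstein Lorentzian Lie algebras with degenerate center}\label{s4}

We can now prove the main theorem. Its hypothesis holds whenever the center is degenerate, and also when the center is Lorentzian of dimension at least two.

\begin{theo}\label{main}
Let $\G$ be a Lorentzian Lie algebra and $e\ne0$ a central isotropic vector. Then $\Ri=\lambda\Id$ if and only if, for a suitable $\eb$, the bracket is \eqref{dext} with $\gamma=0$ and $\mu=0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\lambda=0$, $\q$ is flat, and the data are of type {\rm(I)} in Theorem \ref{flatcase}.
\item[(ii)] $\lambda<0$, $0\neq\beta\perp[\q,\q]_0$, and $\s=\q\ltimes_{\beta/2}\R^2$ is a solvable Euclidean Lie algebra with $\Ri_\s=\lambda\Id$. Moreover, with $\n=[\q,\q]_0$:
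\begin{enumerate}
\item[(a)] $K\n=0$ and $K(h+\beta)=0$;
\item[(b)] $D\q\subset\n$, $D$ satisfies {\rm(J3)}, and $\tr(D^*\ad^0_x)=\ip{Dh}x$ for all $x\in\n$;
\item[(c)] $b=\kappa\beta$, where $\kappa=\dfrac{2\tr(D^*D)+\tr(K^2)}{4|\beta|^2-8\lambda}$.
\end{enumerate}
\end{enumerate}
All such data define Lie algebras, and these Lie algebras are solvable.
\end{theo}

\begin{proof}
By Theorem \ref{ideal}, we may assume that $\G$ is a generalized double extension and that $\Ri_\s=\lambda\Id$. Since $e$ is central, $\gamma=0$ and $\mu=0$. If $\beta=0$, then Theorem \ref{flatcase} gives (i).

Suppose that $\beta\ne0$. Then $\lambda<0$, $\beta(h)=-2\lambda$ and $[\s,\s]=\n\oplus\R^2$. By Theorem \ref{neg}, $\s$ is solvable, the orthogonal complement $\A$ of $\n$ in $\q$ is abelian, and $\n$ is the orthogonal sum of the eigenspaces $\n_r$, $r>0$, of the symmetric part of $\ad^0_h$. Since $\ad^0_h$ is normal, $\n_r$ is the sum of its generalized eigenspaces with real part $r$.

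\emph{Choice of $\eb$.} On $\G/e^\perp$, the operator $\ad_h$ acts by $\beta(h)>0$. Hence $\G=\G_0\oplus\G_+$, where $\G_0=\A\oplus\R e$ is the generalized kernel of $\ad_h$ and $\G_+$ is the sum of its generalized eigenspaces with positive real part. The subspace $\G_+$ is an ideal, and $\G_+\cap e^\perp$ projects isomorphically onto $\n$.

Let $w\in\G_+$ be orthogonal to $\G_+\cap e^\perp$, with $\ip we=1$. Put $\eb=w+\kappa e$, where $\kappa=-\frac12\ip ww$. For this choice, $\n=\G_+\cap e^\perp$ is an ideal of $e^\perp$, so $K\n=0$. Moreover $[\eb,u]=[w,u]$ lies in $\G_+=\R w\oplus\n$. Thus
\begin{equation}\label{normal}
K\n=0,\qquad D\q\subset\n,\qquad b=\kappa\beta .
\end{equation}

\emph{The equations.} Conversely, take any data satisfying \eqref{normal} and (J3), with $\kappa\in\R$ arbitrary. Then (J1), (J2) and (J4) hold automatically. Put $w=\eb-\kappa e$. The spaces $\n$ and $\G_+=\R w\oplus\n$ are ideals of $\G$, and the eigenvalues of $\ad_h$ on $\G_+$ have positive real parts. So $\G_+$ is nilpotent. The quotient $\G/\G_+$ is nilpotent too, and $\G$ is solvable.

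For $\xi\in\G_+$, the operator $\ad_\xi$ maps $\n_r$ into $\bigoplus_{r'>r}\n_{r'}$. This applies to $D|_\n=\ad_w|_\n$ and to $\ad^0_x$ for $x\in\n$. For $A\in\A$, the operator $\ad^0_A$ preserves each $\n_r$ and kills $\A$. Since $D\q\subset\n$, it follows that
\[\tr(D^2)=0,\qquad\tr(D\,\ad^0_u)=0\quad(u\in\q),\qquad\tr(D^*\ad^0_A)=0\quad(A\in\A).\]
We also have $D^*\beta=0$, and $\tr(J^0_uK)=0$ because $K\n=0$ and $\A$ is abelian. So \eqref{E1} and \eqref{E2} become, for $A\in\A$ and $x\in\n$,
\begin{gather*}
2\,\ric(\eb,A)=\ip{KA}{h+\beta},\qquad 2\,\ric(\eb,x)=\ip{Dh}x-\tr(D^*\ad^0_x),\\
\ric(\eb,\eb)=-\tfrac12\tr(D^*D)-\tfrac14\tr(K^2)+\kappa(|\beta|^2-2\lambda).
\end{gather*}
Their vanishing is equivalent to (a), (b) and (c).
\end{proof}

Once $\q$ and $\beta$ are fixed in (ii), the conditions on $K$ and $D$ are linear and independent of each other, and $b$ is determined. The theorems of \cite{BT} and \cite{T} quoted in the introduction are contained in the following corollary.

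\begin{co}
A unimodular Einstein Lorentzian Lie algebra $\G$ with a nonzero central isotropic vector is solvable, Ricci-flat and of type {\rm(I)}. If $\G$ is also completely solvable, then $\q$ is abelian.
\end{co}

\begin{proof}
Unimodularity gives $h=0$, so $\lambda=-\sigma(h)=0$. The eigenvalues of $\rho(A)$ are imaginary, and they are eigenvalues of $\ad_A$. If they are all real, then $\rho=0$.
\end{proof}

\begin{rem}
Let $\q'$ be any Euclidean Lie algebra with $\Ri=\lambda\Id$, $\lambda<0$. Take $\q=\R\beta\times\q'$ with $|\beta|^2=-2\lambda$, and $K=D=0$, $b=0$. By Theorem \ref{ideal}, the result is Einstein, and it contains $\q'$. So the solvability statement in Theorem \ref{main} implies the one in Theorem \ref{neg}.
\end{rem}

\begin{rem}
Solvability can fail when the isotropic ideal is not central. Let $P\subset SL(2,\R)$ be the group of upper triangular matrices with positive diagonal. Endow $SL(2,\R)\times\mathbb H^2$ with the product of the Killing metric and the hyperbolic metric of curvature $-\frac14$. This Lorentzian metric is Einstein. The group $SL(2,\R)\times P$ acts simply transitively by the isometries $(g,a)\cdot(k,p)=(gka^{-1},gp)$. The derived algebra of $\mathrm{Lie}(P)$ is an isotropic ideal for the resulting left invariant metric.
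\end{rem}

\section{Einstein Lorentzian nilpotent Lie algebras with nondegenerate center}\label{s5}

In a double extension of an abelian Lie algebra, the second derived algebra lies in $\R e$. The following theorem shows that no restriction of this kind holds when the center is nondegenerate.

\begin{theo}\label{universal}
Let $\kk$ be a nilpotent Lie algebra and let $\lambda\in\R$. There is a Lorentzian nilpotent Lie algebra $\G$ with $\Ri=\lambda\Id$ which contains a subalgebra isomorphic to $\kk$. It is generated by four elements, and its center is Euclidean of dimension two.
\end{theo}

We embed $\kk$ in a Lie algebra $\m$ with two generators, and we find a Euclidean product on $\m$ whose Ricci operator is scalar except in five directions. We then correct these five eigenvalues by adding five vectors, one of which is timelike. The pattern of the added brackets is adapted from the eight-dimensional Lorentzian example of Conti and Rossi reproduced at the end of \cite{BT}. The way we keep the Ricci operator diagonal comes from the theory of nice bases \cite{LW,CR2}.

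\begin{Le}\label{word}
The Lie algebra $\kk$ embeds in a bigraded nilpotent Lie algebra $\m$, generated by elements $x$ and $y$ of bidegrees $(1,0)$ and $(0,1)$, with the following properties for some integers $i,j\ge6$ and $d=i+j$.
\begin{enumerate}
\item[(a)] The part of total degree at least $d-1$ has a basis $v,v',z$ of bidegrees $(i-1,j)$, $(i,j-1)$ and $(i,j)$.
\item[(b)] No element of $[x,\m]$ has a component along $v$, and no element of $[y,\m]$ has a component along $v'$.
\item[(c)] Every nonzero bihomogeneous element is mapped to a nonzero multiple of $z$ by some, possibly empty, product of the operators $\ad_x$ and $\ad_y$.
\end{enumerate}
\end{Le}

\begin{proof}
By \cite{birk}, $\kk$ embeds in the algebra $\mathfrak u_{r+1}$ of strictly upper triangular matrices of size $r+1$, for some odd $r$. Consider the word
\[W=xy\,I_1\,y\,I_2\,y\cdots y\,I_r\,yxy,\qquad I_k=x^2y^{2k+1}x^2 .\]
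Let it have $i$ letters $x$ and $j$ letters $y$, and write $W=W_1\cdots W_d$. With matrix units $E_{a,b}$, $0\le a<b\le d$, put
\[X=\sum_{W_k=x}E_{k-1,k},\qquad Y=\sum_{W_k=y}E_{k-1,k}.\]
We associate $E_{a,b}$ with the subword $W_{a+1}\cdots W_b$ and give it the bidegree of that subword. A monomial in $X,Y$ is the sum of the matrix units associated with its occurrences in $W$. Let $L$ be the bigraded Lie algebra generated by $X$ and $Y$.

Let $l=2k+1$ with $1\le k\le r$. The subword $yxy$ occurs only at the end of $W$, where it is preceded by $x$. So $Y^{l-m}XY^m=0$ for $0<m<l$, and $\ad_Y^lX=-\ad_X(Y^l)$. Since $X^3=0$,
\[\ad_X^3\ad_Y^lX=-6X^2Y^lX^2=-6E_{I_k}.\]
Each $I_k$ lies in a subword $xyI_kyx$, so $\ad_Y^2E_{I_k}=-2E_{yI_ky}$. Thus $L$ contains the matrix units of the $r$ consecutive subwords $I_1,\ yI_2y,\ I_3,\dots,\ yI_{r-1}y,\ I_r$. They generate a copy of $\mathfrak u_{r+1}$ with center $\R E_{2,d-3}$.

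Next, $\ad_Y^2E_{2,d-3}=-2E_{1,d-2}$. The element $U=[X,E_{1,d-2}]=E_{0,d-2}-E_{1,d-1}$ satisfies
\[[Y,U]=E_{1,d},\qquad[X,U]=-2E_{0,d-1},\qquad[X,[Y,U]]=E_{0,d}.\]
So $v=E_{1,d}$, $v'=E_{0,d-1}$ and $z=E_{0,d}$ belong to $L$, and (a) holds in $L$. Property (b) holds in $L$ because $W_2=W_d=y$ and $W_1=W_{d-1}=x$.

Let $I$ be the set of elements of $L$ whose images under all products of $\ad_X$ and $\ad_Y$, including the empty one, have zero $(0,d)$ entry. This is a bigraded ideal, and it contains none of $v$, $v'$, $z$, $E_{2,d-3}$. Every nonzero ideal of $\mathfrak u_{r+1}$ contains its center, so $\mathfrak u_{r+1}$ embeds in $\m=L/I$. This quotient satisfies (a), (b) and (c).
\end{proof}

Let $M$ be the sum of the components of $\m$ of total degrees $2,\dots,d-2$. Let $n_1,n_2$ be the traces on $M$ of the two derivations that define the bigrading. The next lemma is proved by norm minimization, in the manner of Kempf and Ness \cite{KN}.

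\begin{Le}\label{metric}
Let $f,f'>0$, and let $\Lambda\in\R$ satisfy $|\Lambda|\dim M<1$. There is a Euclidean product on $\m$ for which the bihomogeneous components are orthogonal, $|x|=|y|=1$, and $2\Ri$ acts by the following scalars:
\[
\begin{array}{c|c|c|c|c|c}
x&y&M&v&v'&z\\ \hline
-(i+f+\Lambda n_1)&-(j+f'+\Lambda n_2)&\Lambda&-f&-f'&1+f+f'
\end{array}
\]
\end{Le}

\begin{proof}
Let $\mathcal P$ be the set of Euclidean products for which the components are orthogonal and $|x|=|y|=1$. Fix $g_0\in\mathcal P$ for which $v,v',z$ are unit vectors. For $g\in\mathcal P$ put $N=\sum_{k<l}|[f_k,f_l]|^2$, computed in a $g$-orthonormal basis, and
\[\Phi(g)=N-\log|z|^2-f\log\frac{|z|^2}{|v|^2}-f'\log\frac{|z|^2}{|v'|^2}-\Lambda\log\det(g|_M).\]
The determinant is taken relative to $g_0$.

We claim that $\Phi$ attains its minimum. By the Cauchy--Schwarz inequality, $|[u,u']|^2\le N|u|^2|u'|^2$. Hence there is a constant $c_0\ge1$, independent of $g$, such that for all $u\in\m$
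\[|u|^2\le c_0(1+N)^d|u|_0^2,\qquad|z|^2|u|_0^2\le c_0(1+N)^d|u|^2 .\]
The first inequality holds because $\m$ has a basis of iterated brackets of $x$ and $y$. For the second, it suffices to treat one component at a time. On a component, the products of $\ad_x,\ad_y$ with values in $\R z$ define finitely many linear forms, and these separate points by Lemma \ref{word}(c).

Put $\omega=\log(c_0(1+N)^d)\ge0$ and $\theta=\omega-\log|z|^2\ge0$. The eigenvalues of $g$ relative to $g_0$ lie in $[e^{-\theta},e^\omega]$, and both $|z|^2/|v|^2$ and $|z|^2/|v'|^2$ are at most $e^\omega$. Therefore
\[\Phi\ge N-(1+f+f'+|\Lambda|\dim M)\,\omega+(1-|\Lambda|\dim M)\,\theta .\]
So $N$ and $\theta$ are bounded on each sublevel set of $\Phi$. The sublevel sets are therefore compact, which proves the claim.

Let $g$ be a minimum. By \eqref{ric}, $\Ri$ preserves each component. By \eqref{moment}, the derivative of $N$ in the direction $g(E\,\cdot,\cdot)$ is $2\tr(\Ri\,E)$. The condition $d\Phi=0$ thus gives the stated values on $M$, $v$, $v'$ and $z$. Finally, \eqref{moment} shows that $\tr(\Ri\,E)=0$ for the two grading derivations $E$. This gives the values on $x$ and $y$.
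\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Take $\m$ as in Lemma \ref{word}. Let $\Lambda$ have the same sign as $\lambda$, with $\Lambda=0$ if $\lambda=0$. It suffices to obtain $2\Ri=\Lambda\Id$ for small $|\Lambda|$, since we may then rescale the metric. Put
\begin{equation}\label{ffc}
\begin{aligned}
f'&=i+j-5+\Lambda(n_1+n_2+28),\\
f&=2i+3j-11+\Lambda(2n_1+3n_2+63),\\
c&=3i+4j-14+\Lambda(3n_1+4n_2+82).
\end{aligned}
\end{equation}
For small $|\Lambda|$, these three numbers and $f+\Lambda$, $f'+\Lambda$ are positive. Endow $\m$ with the product of Lemma \ref{metric}, and rescale $v,v',z$ to unit length. Write $e_1=x$ and $e_4=y$.

Let $\G$ be the orthogonal sum of $\m$ and a space with orthonormal basis $e_2,e_3,\tau,s,z'$, in which only $\tau$ is timelike. We keep the bracket of $\m$ and add the ten brackets
\begin{equation}\label{ten}
\begin{aligned}
[e_1,e_2]&=\sqrt a\,\tau,&[e_3,\tau]&=\sqrt t\,z,&[e_2,s]&=\sqrt q\,z,\\
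[e_3,e_4]&=\sqrt{a'}\,\tau,&[e_1,\tau]&=\sqrt{t'}\,z',&[e_4,s]&=-\sqrt{q'}\,z',\\
[e_1,e_3]&=\sqrt p\,s,&[e_2,e_3]&=\sqrt c\,z',\\
[e_1,s]&=\sqrt{f+\Lambda}\,v,&[e_2,e_4]&=\sqrt{f'+\Lambda}\,v',
\end{aligned}
\end{equation}
where $a,a',t,t',q,q',p>0$ will be chosen below.

\emph{The Jacobi identity.} Let $\delta$ be the antiderivation of $\bigwedge\G^*$ given on $1$-forms by $\delta\xi=\xi([\cdot,\cdot])$, and let $\delta_\m$ be its analogue for $\m$. We must check that $\delta^2=0$ on the dual basis. This is clear for the $e_k^*$, for $\tau^*$ and $s^*$, and on $M^*$. The new terms of $\delta v^*$ and $\delta v'^*$ are multiples of the closed forms $e_1^*\wedge s^*$ and $e_2^*\wedge e_4^*$, so $\delta^2v^*=\delta^2v'^*=0$.

By the bigrading, $v^*$ and $v'^*$ occur in $\delta_\m z^*$ only through $e_1^*\wedge v^*$ and $e_4^*\wedge v'^*$. The two new terms just mentioned are killed by $e_1^*$ and $e_4^*$ respectively. Hence
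\[\delta^2z^*=(\sqrt{pq}-\sqrt{at})\,e_1^*\wedge e_2^*\wedge e_3^*,\qquad
\delta^2z'^*=(\sqrt{pq'}-\sqrt{a't'})\,e_1^*\wedge e_3^*\wedge e_4^*.\]
So $\G$ is a Lie algebra if and only if
\begin{equation}\label{jac}
at=pq,\qquad a't'=pq'.
\end{equation}
In that case $\m$ is a subalgebra. Extend the total degree of $\m$ by giving $e_2,e_3$ degree $1$, giving $\tau,s$ degree $2$, and giving $z'$ degree $d$. Every bracket has higher degree than both its arguments, so $\G$ is nilpotent.

\emph{The Ricci operator.} The bracket of $\G$ is the sum of eleven terms: the bracket of $\m$ and those in \eqref{ten}. Use an orthonormal basis containing the named vectors. Two terms can produce a cross term in $\JJ_2$ only if they are nonzero on the same pair of basis vectors. This does not happen. They can produce a cross term in $\JJ_1$ only if they send two overlapping pairs to the same basis vector. The basis vectors reached by more than one term, with the corresponding pairs, are
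\[
\begin{array}{ll}
\tau:&\{e_1,e_2\},\ \{e_3,e_4\};\\
z':&\{e_1,\tau\},\ \{e_4,s\},\ \{e_2,e_3\};\\
z:&\{e_3,\tau\},\ \{e_2,s\},\ \text{pairs in }\m;\\
v:&\{e_1,s\},\ \text{pairs in $\m$ not containing }e_1;\\
v':&\{e_2,e_4\},\ \text{pairs in $\m$ not containing }e_4.
\end{array}
\]
The last two lines use Lemma \ref{word}(b). So there are no cross terms, and $\Ri$ is the sum of eleven contributions.

A term $[f_k,f_l]=\pm\sqrt\alpha\,f_m$ contributes to $2\Ri$ the eigenvalue $\epsilon\alpha$ on $f_m$ and $-\epsilon\alpha$ on $f_k$ and $f_l$. Here $\epsilon=-1$ if $\tau$ is one of the three vectors, and $\epsilon=1$ otherwise. Thus $2\Ri=\Lambda\Id$ on $M\oplus\R v\oplus\R v'$, and the remaining eigenvalues of $2\Ri$ are
\[
\begin{array}{llll}
e_1:&a+t'-p-2f-i-\Lambda(n_1+1),\qquad&\tau:&t+t'-a-a',\\
e_2:&a-q-c-f'-\Lambda,&s:&p-q-q'-f-\Lambda,\\
e_3:&a'+t-p-c,&z:&q-t+1+f+f',\\
e_4:&a'-q'-2f'-j-\Lambda(n_2+1),&z':&q'-t'+c.
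\end{array}
\]
By \eqref{ffc}, all eight are equal to $\Lambda$, for arbitrary $q$ and $q'$, if we put
\[a=q+\alpha_1,\quad t=q+\alpha_2,\quad a'=q'+\alpha_1',\quad t'=q'+\alpha_2',\quad p=q+q'+\alpha_0,\]
where
\begin{gather*}
\alpha_0=f+2\Lambda,\qquad\alpha_1=c+f'+2\Lambda,\qquad\alpha_2=1+f+f'-\Lambda,\\
\alpha_1'=f+1-5\Lambda,\qquad\alpha_2'=c-\Lambda .
\end{gather*}

\emph{Solving \eqref{jac}.} These two equations become
\[q'=(\alpha_1+\alpha_2-\alpha_0)+\frac{\alpha_1\alpha_2}{q},\qquad
q=(\alpha_1'+\alpha_2'-\alpha_0)+\frac{\alpha_1'\alpha_2'}{q'}.\]
At $\Lambda=0$ the two parentheses equal $c+2f'+1$ and $c+1$. So for small $|\Lambda|$ they are positive, as are the five constants $\alpha$. Substituting the first equation into the second gives $q=\phi(q)$, where $\phi$ is continuous on $(0,\infty)$ with values in a compact subinterval. By the intermediate value theorem there is a solution $q>0$. All the parameters are then positive, and $2\Ri=\Lambda\Id$.

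\emph{Generators and center.} By \eqref{ten}, $e_1,\dots,e_4$ generate $\G$, and $z,z'$ are central. Let $u$ be central. The components of $[e_1,u]$ along $\tau,s,z'$ and the component of $[e_4,u]$ along $z'$ vanish, so $u\in\m\oplus\R z'$. Lemma \ref{word}(c) then gives $u\in\R z\oplus\R z'$.
\end{proof}

The algebras of Theorem \ref{universal} have large step. The same method shows that $\lambda<0$ already occurs in step $4$. By \cite{BT,BT2}, this is the smallest possible step.

\begin{exem}\label{ex}
Put
\[q=63+\sqrt{18849},\qquad a=q+124,\qquad t=q+120,\qquad p=2q+118,\]
so that $at=pq$. Consider the $13$-dimensional Lorentzian space with orthonormal basis
\[e_1,\dots,e_4,\ \tau,\ s,\ s',\ w_1,\dots,w_4,\ z,\ z',\]
where $\tau$ is timelike. Define
\[
\begin{array}{llll}
{}[e_1,e_2]=\sqrt a\,\tau,&[e_3,e_4]=\sqrt a\,\tau,&[e_3,\tau]=\sqrt t\,z,&[e_1,\tau]=\sqrt t\,z',\\
{}[e_1,e_3]=\sqrt p\,s,&[e_2,e_4]=\sqrt{58}\,s',&[e_2,s]=\sqrt q\,z,&[e_4,s]=-\sqrt q\,z',\\
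{}[e_1,s]=\sqrt{63}\,w_1,&[e_3,s]=\sqrt{63}\,w_3,&[e_1,w_1]=\sqrt{71}\,z,&[e_3,w_3]=\sqrt{71}\,z',\\
{}[e_2,s']=\sqrt{33}\,w_2,&[e_4,s']=\sqrt{33}\,w_4,&[e_4,w_4]=\sqrt{41}\,z,&[e_2,w_2]=\sqrt{41}\,z'.
\end{array}
\]
The forms $\delta w_k^*$ and $e_k^*\wedge w_k^*$ are closed, so the Jacobi identity reduces to $at=pq$, as above. The Lie algebra is 4-step nilpotent, and there are no cross terms in its Ricci operator. The eigenvalues of $2\Ri$ are
\[
\begin{array}{llll}
e_1,e_3:&a+t-p-63-71,\qquad&e_2,e_4:&a-q-58-33-41,\\
\tau:&2t-2a,&z,z':&q-t+71+41,\\
s:&p-2q-126,&s':&58-66,\\
w_1,w_3:&63-71,&w_2,w_4:&33-41.
\end{array}
\]
Each of them equals $-8$, so $\Ri=-4\,\Id$.
\end{exem}

We have not decided whether a 3-step nilpotent Lorentzian Lie algebra can be Einstein with $\lambda>0$.

\end{document}
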